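\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\advance\hoffset-20mm \advance\textwidth40mm

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\def\CC{{\mathbb C}}
\def\OO{{\mathcal O}}
\def\cc{{\mathfrak c}}
\def\tR{{\widetilde R}}
\DeclareMathOperator{\pa}{par}
\DeclareMathOperator{\modd}{mod}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\sloppy

\title[Plane curve singularities]
{Plane curve singularities: Modality and families of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1985, G.-M.~Greuel and H.~Kn\"orrer proved that a plane curve singularity has finitely many classes of ideals exactly when it is simple. Later work related one- and two-parameter families of ideals to the next entries of Arnold's lists. In this paper we compare the two classification problems in every modality. If $k\ge 1$ is the maximal number of parameters in a family of ideals, then the modality of the singularity lies between $k$ and $3k-1$. The upper value is attained for every $k$, and the lower one is asymptotically exact. We also estimate the number of parameters of torsion free modules of arbitrary rank.
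\end{abstract}

\maketitle

\section*{Introduction}

A reduced plane curve singularity $f(x,y)=0$ leads to two classification problems. The first one concerns functions close to $f$, up to changes of coordinates. The number of continuous parameters occurring there is Arnold's {\it modality} \cite{AGV}. The second one concerns ideals of the ring $R=\CC[[x,y]]/(f)$ that contain a non-zero-divisor, up to isomorphism of $R$-modules. We denote the two numbers of parameters by $\modd(R)$ and $\pa(R)$. In the first problem the curve varies, in the second one it is fixed, and the definitions suggest no relation between the answers.

Nevertheless, such a relation has been observed at the beginning of the classification. Building on the criteria of Jacobinski \cite{Ja} and Drozd--Roiter \cite{DR}, Greuel and Kn\"orrer \cite{GK} showed that $\pa(R)=0$ if and only if $\modd(R)=0$. By results of Schappert \cite{Sc} and Drozd--Greuel \cite{DG3}, the condition $\pa(R)=1$ selects the singularities of modality one and two. Drozd and Skuratovskii described the ideals of rings of multiplicity three \cite{DS1} and listed the one-branch singularities with $\pa(R)\le 2$ \cite{DS2}. These results rest on explicit lists of rings or ideals. In general it is known that the number of parameters is upper semicontinuous \cite{Kn}, \cite{DG2}. The tame singularities are found in \cite{DG1}, and recently Hof and N\'emethi \cite{HN} characterized the finite and tame types by means of lattice homology. To our knowledge, the question of how $\pa(R)$ is related to $\modd(R)$ for an arbitrary plane curve singularity has remained open.

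The aim of this paper is to answer this question. We prove that every non-simple singularity satisfies
$$
\pa(R)\ \le\ \modd(R)\ \le\ 3\pa(R)-1,
$$
and that neither of the factors $1$ and $3$ can be improved. The proof uses no list of singularities.

In Section~\ref{s1} we recall the definition of $\pa(R)$ and Wall's formula for the modality. Section~\ref{s2} describes the modules with a given transform under one blow-up. They form finitely many towers of open subsets in Grassmann bundles. The construction is a variant of the sandwich technique of \cite{Sc}, \cite{DG3}, \cite{DS2}. It is also close to the stratification of punctual Hilbert schemes by Hilbert functions \cite{Br}, \cite{Ia} and to the dimension counts for compactified Jacobians in \cite{Re}. The two inequalities are proved in Section~\ref{s3} (Theorem~\ref{main}). In Section~\ref{s4} we find, for every $k\ge 1$, a singularity with $\pa(R)=k$ and $\modd(R)=3k-1$.

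Section~\ref{s5} deals with torsion free modules of rank $r$. They depend on at most $6r^2\modd(R)$ parameters. Moreover, in our upper and lower bounds an infinitely near point of large multiplicity $m$ contributes $r^2m^2/2$ minus a term of order $r^2m^{3/2}$ (Theorem~\ref{rank}). In particular, the ratio $\pa(R)/\modd(R)$ tends to one for the curves $x^a+y^b=0$ of growing multiplicity. The last section contains some open questions.

\smallskip

We refer to \cite{Ca} for infinitely near points. The ground field is $\CC$, and $\dim$ of a module means its dimension over $\CC$.

\section{Lattices and infinitely near points}
\label{s1}

Let $R$ be the complete local ring of a reduced curve, or a finite product of such rings. Denote by $\tR$ its normalization and by $\cc$ the conductor. Every finitely generated torsion free module having rank $r$ on each branch is isomorphic to an $R$-submodule $M\subseteq\tR^r$ with $\tR M=\tR^r$. We call such submodules {\it lattices}. A lattice contains $\cc M=\cc\tR^r$. Hence lattices form a locally closed subset $X_r(R)$ in the union of the Grassmannians of $(\tR/\cc)^r$. Their isomorphism classes are the orbits of the group $G=\GL_r(\tR/\cc)$.

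The stabilizer of $M$ is open in the image of the subalgebra $\End M\subseteq\Mat_r(\tR)$. So the dimension of the orbit and the colength of $M$ are
$$
o(M)=\dim\Mat_r(\tR)/\End M \quad\text{and}\quad \ell(M)=\dim\tR^r/M.
$$
For a non-empty $G$-invariant constructible subset $Z\subseteq X_r(R)$ put
$$
d(Z)=\max_j\bigl(\dim\{M\in Z: o(M)=j\}-j\bigr),
$$
$$
e(Z)=\max_j\bigl(\dim\{M\in Z: \ell(M)=j\}-rj\bigr),
$$
where empty sets are omitted. Both numbers are additive for products. The {\it number of parameters} in rank $r$ is $\pa_r(R)=d(X_r(R))$, cf.~\cite{DG2}, \cite{DS2}. We write $X(R)=X_1(R)$ and $\pa(R)=\pa_1(R)$. An {\it overring} is a ring between $R$ and $\tR$.

\begin{lemma}\label{orbit}
One has $o(M)\ge r\ell(M)$, and therefore $d(Z)\le e(Z)$. For $r=1$ the equality $o(M)=\ell(M)$ holds if and only if $M$ is isomorphic to an overring.
\end{lemma}

\begin{proof}
The lattice $M$ maps onto the fibre $\CC^r$ of $\tR^r$ at each maximal ideal of $\tR$. Hence $r$ general elements of $M$ form an $\tR$-basis of $\tR^r$. Evaluation at this basis is a linear isomorphism $\Mat_r(\tR)\to(\tR^r)^r$ which takes $\End M$ into $M^r$. This gives the inequality. If $r=1$ and equality holds, then $M=u\End M$ for a unit $u$ of $\tR$. Conversely, an overring $S$ satisfies $\End S=S$.
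\end{proof}

Now let $R=\CC[[x,y]]/(f)$ be a singular reduced plane curve germ with origin $p_0$. Let $p$ be the origin or an infinitely near point of the curve. Denote by $R_p$ the complete local ring of the strict transform at $p$, and by $m_p$ its multiplicity. We put $m_0=m_{p_0}$ and write $q\ge p$ if $q$ equals $p$ or is infinitely near to $p$; then $m_q\le m_p$. The points of the curve in the first neighbourhood of $p$ are called the {\it successors} of $p$. They form a set $N(p)$.

A point is {\it proximate} to $p$ if it lies on the exceptional curve of $p$ or on a strict transform of that curve. Let $\Sigma(p)$ be the set of points of our curve that are proximate to $p$ and are not its successors. The sets $\Sigma(p)$ form a partition of the finite set of {\it satellite} points of the curve. The proximity equalities \cite[Section~3.5]{Ca} read
\begin{equation}\label{prox}
m_p=\sum_{q\in N(p)}m_q+\sum_{q\in\Sigma(p)}m_q.
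\end{equation}

The modality of $f$ with respect to right equivalence equals the dimension of its $\mu$-constant stratum \cite{Ga}. It is given by the following formula, see also \cite[Section~6]{St}.

\begin{theorem}\cite[Theorem~8.1]{Wa}\label{wall}
If the singularity has $b$ branches and $s$ satellite points, then
$$
\modd(R)=\sum_p\binom{m_p-1}{2}-b-s+2.
$$
\end{theorem}

Summing \eqref{prox} over all $p$, we see that the multiplicities of the satellite points add up to $m_0-b$. So Theorem~\ref{wall} can be rewritten as
\begin{equation}\label{mod}
\modd(R)=\sum_p\Bigl(\binom{m_p-1}{2}+\sum_{q\in\Sigma(p)}(m_q-1)\Bigr)-(m_0-2).
\end{equation}
A singularity is {\it simple} if its modality is zero.

\section{Lattices and blow-ups}
\label{s2}

Let $R$ be a plane curve singularity of multiplicity $m$. Choose coordinates such that the line $x=0$ is not tangent to the curve, and put $\OO=\CC[[x]]$ and $z=y/x$. Then
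$$
R=\OO[y]\quad\text{and}\quad R'=\OO[z]=\prod_{q\in N(p_0)}R_q
$$
are free $\OO$-modules of rank $m$. A lattice $M\in X_r(R)$ is free of rank $n=rm$ over $\OO$. Consider the chain of $R$-lattices
$$
M_0=M,\qquad M_{i+1}=M_i+zM_i.
$$
It stabilizes at the {\it transform} $M'=R'M=M_{m-1}\in X_r(R')$. Clearly,
\begin{equation}\label{chain}
xM_{i+1}\subseteq M_i\quad\text{and}\quad \End M_i\subseteq\End M_{i+1}.
\end{equation}
Put $a_0=n$ and $a_i=\dim M_i/M_{i-1}$ for $i\ge1$. The sequence $\rho=(\rho_0,\rho_1,\dots)$ with $\rho_i=a_i-a_{i+1}$ is called the {\it type} of $M$. Its sum is $n$. Since $xM+yM=xM_1$, the minimal number of generators of $M$ is $\rho_0$. Lattices of a given type form an invariant locally closed subset, and on this subset $M\mapsto M'$ is a morphism. Set
$$
D(\rho)=\sum_{i<j}\rho_i\rho_j,\qquad L(\rho)=\sum_i i\rho_i.
$$

\begin{proposition}\label{tower}
The numbers $\rho_i$ are non-negative, and $\ell(M)=\ell(M')+L(\rho)$. The set of lattices with given type $\rho$ and given transform $M'$ is either empty or irreducible of dimension $D(\rho)$.
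\end{proposition}

\begin{proof}
We have $\dim M'/M=\sum_{i\ge1}a_i=L(\rho)$. Let us construct the chain downwards from $M'$. Suppose that $i\ge1$ and that $M_i$ is already chosen. Put
$$
W=\{v\in M_i\, :\, zv\in M_i\}.
$$
Then $xM_i\subseteq W$, and multiplication by $z$ identifies $M_i/W$ with $M_{i+1}/M_i$. Hence $\dim W/xM_i=n-a_{i+1}$.

The next member $U=M_{i-1}$ satisfies $xM_i\subseteq U\subseteq W$ and $\dim U/xM_i=n-a_i$. In particular, $n\ge a_i\ge a_{i+1}$. Conversely, any subspace $U$ between $xM_i$ and $W$ is an $R$-module, because $yU=xzU\subseteq xM_i$. It satisfies $U+zU\subseteq M_i$, and the required equality $U+zU=M_i$ is an open condition. So the choices of $M_{i-1}$ form an open subset in a Grassmannian of dimension
$$
(n-a_i)(a_i-a_{i+1})=(\rho_0+\dots+\rho_{i-1})\rho_i.
$$
Thus our set is a tower of open subsets in Grassmann bundles, and their relative dimensions add up to $D(\rho)$.
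\end{proof}

For a smooth germ the set $X_r$ is a point. Induction along the resolution gives

\begin{corollary}\label{upper}
One has
$$
\pa_r(R)\ \le\ e(X_r(R))\ \le\sum_{p:\ m_p\ge2}\ \max_\rho\bigl(D(\rho)-rL(\rho)\bigr),
$$
where $\rho$ runs over the sequences of non-negative integers with sum $rm_p$.
\end{corollary}

To obtain lower bounds we need to know that some of the towers are non-empty. We use Rosenbrock's structure theorem \cite[Chapter~5]{Ro} in the following form. Let $V$ be a $\CC[z]$-module of dimension $n$ generated by $h$ elements. Let $\nu$ be the partition of $n$ formed by the degrees of its invariant factors, and let $\kappa$ be a partition of $n$ with $h$ parts that is dominated by $\nu$. Then $V$ contains a subspace $F$ with
$$
\dim(F+zF+\dots+z^{i-1}F)=\sum_j\min(i,\kappa_j)\quad\text{for all }i\ge1.
$$
If $h\le n$, one can always take the partition $\kappa$ whose parts differ by at most one. For this partition the right hand side is $\min(n,ih)$.

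\begin{proposition}\label{lift}
Let $1\le h\le n$, $c=\lceil n/h\rceil-1$, and $\rho=(h,\dots,h,n-ch)$ with $c$ initial entries $h$. Let $Z'\subseteq X_r(R')$ be a non-empty invariant constructible set of lattices generated by $h$ elements. Then there is such a set $Z\subseteq X_r(R)$, again consisting of lattices generated by $h$ elements, with
$$
d(Z)\ge d(Z')+D(\rho)-cr^2m.
$$
If $c\ge1$, the right hand side can be increased by one.
\end{proposition}

\begin{proof}
Let $Z$ be the set of lattices of type $\rho$ whose transform lies in $Z'$. They are generated by $\rho_0=h$ elements.

Let us show that $Z\to Z'$ is surjective. Take $M'\in Z'$ and apply Rosenbrock's theorem to $V=M'/xM'$. Lift a basis of $F$ to $M'$, denote the $\OO$-span of the lifts by $F_0$, and put $F_i=F_0+zF_0+\dots+z^iF_0$. For $i<c$ this is a direct summand of $M'$ of rank $(i+1)h$, while $F_i=M'$ for $i\ge c$. The module $M=\sum_{i\ge0}x^iF_i$ is stable under $y=xz$, and $M_j=\sum_{i\ge0}x^iF_{i+j}$. In a basis adapted to the flag $(F_i)$ one sees that $M_c=M'$ and $a_j=n-jh$ for $j\le c$. So $M\in Z$.

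By Proposition~\ref{tower}, all fibres of $Z\to Z'$ have dimension $D(\rho)$. Every $M\in Z$ contains $x^cM'$ by \eqref{chain}, hence
$$
\CC+x^c\End M'\ \subseteq\ \End M\ \subseteq\ \End M'.
$$
The $\OO$-module $\End M'$ is free of rank $r^2m$. Therefore $o(M)\le o(M')+cr^2m$, and the inequality is strict for $c\ge1$.
\end{proof}

\section{Ideals and modality}
\label{s3}

In this section $r=1$.

\begin{theorem}\label{main}
Let $R$ be a reduced plane curve singularity. Then $\pa(R)\le\modd(R)$. If the singularity is not simple, then $\modd(R)\le3\pa(R)-1$.
\end{theorem}

\begin{proof}
We begin with the first inequality. For a sequence $\rho$ with sum $m$ one has
\begin{equation}\label{cells}
D(\rho)-L(\rho)=\binom m2-\sum_{i\ge0}\ \sum_{0\le j<\rho_i}(i+j).
\end{equation}
The double sum runs over $m$ distinct pairs $(i,j)$. Its minimum $\lambda(m)$ is the sum of the first $m$ terms of the sequence $0,1,1,2,2,2,3,3,3,3,\dots$. Put $g(m)=\binom m2-\lambda(m)$. By Corollary~\ref{upper},
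\begin{equation}\label{eg}
\pa(R)\le e(X(R))\le\sum_pg(m_p).
\end{equation}
The values $\lambda(1),\dots,\lambda(7)$ are $0,1,2,4,6,8,11$, and all further increments are at least $3$. Hence $g(m)\le\binom{m-1}{2}$ for all $m$, and
$$
g(m)\le\binom{m-2}{2}\ \ \text{for }m=2\text{ or }m\ge7,\qquad
g(m)=\binom{m-2}{2}+1\ \ \text{for }3\le m\le6.
$$
On the other hand, \eqref{mod} implies
\begin{equation}\label{modlow}
\modd(R)\ge\binom{m_0-2}{2}+\sum_{p\ne p_0}\binom{m_p-1}{2}.
\end{equation}
This proves the first inequality unless $3\le m_0\le6$. In the remaining case it suffices to improve the bound \eqref{eg} for $\pa(R)$ by one.

Let $Y(R)\subseteq X(R)$ be the set of lattices isomorphic to overrings. By Lemma~\ref{orbit}, it is constructible, and
\begin{equation}\label{XY}
\pa(R)\le\max\bigl(e(X(R))-1,\ e(Y(R))\bigr).
\end{equation}
The transform of an overring is an overring. So Proposition~\ref{tower} gives
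\begin{equation}\label{YY}
e(Y(R))\le e(Y(R'))+g(m)
\end{equation}
for any singularity $R$ of multiplicity $m$.

\begin{lemma}\label{gain}
Suppose that $3\le m\le6$ and that all successors of the origin have multiplicity at most two. Then inequality \eqref{YY} is strict.
\end{lemma}

\begin{proof}
Fix a type $\rho$ with $D(\rho)-L(\rho)=g(m)$ and an overring $S$ of $R'$. Let $\Phi$ be the set of lattices of type $\rho$ with transform $S$, and assume that it is non-empty. Since $\Phi$ is irreducible of dimension $D(\rho)$, it is enough to show that a general member of $\Phi$ does not belong to $Y(R)$.

The pairs $(i,j)$ in \eqref{cells} include all pairs with $i+j\le1$, and they all satisfy $i+j\le2$. Thus
$$
\rho_0\in\{2,3\},\quad\rho_1\in\{1,2\},\quad\rho_2\in\{0,1\},\quad\rho_i=0\ \text{ for }i\ge3.
$$
In particular, $L(\rho)=\rho_1+2\rho_2\le m-1$, and the last nonzero entry $\rho_c$ equals $1$ or $2$.

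An overring of a germ of multiplicity at most two is generated by one element over a discrete valuation ring, and so it is Gorenstein. Hence the $m$-dimensional algebra $B=S/xS$ carries a linear function $\varphi$ such that the form $\varphi(uv)$ is non-degenerate. Further, there is $w\in B$ with $1,w,w^2$ linearly independent. Otherwise, since $m\ge3$, the algebra $B$ would be local and every element of its maximal ideal would have square zero. Then this ideal would be the socle, of dimension $m-1\ge2$, which is impossible.

Only scalars in $B$ preserve the subspace $\langle1\rangle$ or the subspace $\langle1,w\rangle$. The same holds for their orthogonal complements, and thus for a general subspace of $B$ of codimension $1$ or $2$. By the proof of Proposition~\ref{tower}, the subspaces $M_{c-1}/xS$ with $M\in\Phi$ fill an open subset in the Grassmannian of subspaces of codimension $\rho_c$ in $B$. So for a general $M\in\Phi$ the inclusions \eqref{chain} give $\End M\subseteq\CC+xS$, whence
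$$
\dim S/\End M\ \ge\ m-1\ \ge\ L(\rho)=\dim S/M.
$$
If such a lattice $M$ lies in $Y(R)$, both inequalities are equalities. Then $\End M=\CC+xS$, so $M$ contains $xSM=xS$, and $M/xS$ is a line in $B$. These lattices form a set of dimension at most $m-1=L(\rho)$. This is less than $D(\rho)$, because $g(m)>0$.
\end{proof}

If $3\le m_0\le6$, there is a point $p$ with $3\le m_p\le6$ whose successors have multiplicity at most two. Apply Lemma~\ref{gain} at this point and \eqref{YY} at all other singular points. We get $e(Y(R))\le\sum_pg(m_p)-1$. Together with \eqref{eg} and \eqref{XY}, this proves the first inequality.

\smallskip

We pass to the second inequality. If $m_p=3$, the triple points $q\ge p$ form a chain; let $k_p$ be their number. For $m\ge4$ put $\pi(m)=(\lfloor m/2\rfloor-1)(\lceil m/2\rceil-1)$, and define recursively
$$
t(p)=\begin{cases}
0,& m_p\le2,\\
\lfloor k_p/2\rfloor,& m_p=3,\\
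\pi(m_p)+\sum_{q\in N(p)}t(q),& m_p\ge4.
\end{cases}
$$

\begin{lemma}\label{families}
For every $p$ there is a non-empty invariant constructible set $Z_p\subseteq X(R_p)$ of lattices generated by $\lceil m_p/2\rceil$ elements such that $d(Z_p)\ge t(p)$.
\end{lemma}

\begin{proof}
{\it Case 1}: $m_p\le2$. Take the orbit of $R_p$.

\smallskip

{\it Case 2}: $m_p=3$; compare \cite{DS1}. Put $j=\lfloor k_p/2\rfloor$ and write $R_p=\OO[y]$ as in Section~\ref{s2}. If a successor of $p$ is again triple, then the ring $\OO[y/x]$ is local and its multiplicity equals its rank over $\OO$. So the same element $x$ serves for the next blow-up. Therefore, after subtracting a polynomial in $x$ from $y$, we have $y=x^{2j}\zeta$ with $\zeta$ integral over $\OO$. The ring $A=\OO[\zeta]$ has the basis $1,\zeta,\zeta^2$. Consider
$$
S_\alpha=\OO+\OO\,x^j(\zeta^2+\alpha\zeta)+x^{2j}A,\qquad\alpha\in\OO/(x^j).
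$$
These are pairwise distinct overrings of the same colength. Each is generated over $R_p$ by $1$ and $x^j(\zeta^2+\alpha\zeta)$. Since $\End S_\alpha=S_\alpha$, they are pairwise non-isomorphic as modules. So the union $Z_p$ of their orbits has $d(Z_p)=j$.

\smallskip

{\it Case 3}: $m=m_p\ge4$. By induction, the sets $Z_q$ with $q\in N(p)$ are already constructed. Apply Proposition~\ref{lift} to their product with $h=\lceil m/2\rceil$. Here $c=1$, and $d$ increases by at least $\lfloor m/2\rfloor\lceil m/2\rceil-m+1=\pi(m)$.
\end{proof}

Thus $\pa(R)\ge t(p_0)$, and it remains to compare $t(p_0)$ with the modality. Let $w(p)$ be the sum of those summands in the outer sum of \eqref{mod} that correspond to points $\ge p$. Then $\modd(R)=w(p_0)-m_0+2$. Put $\theta(1)=\theta(2)=0$, $\theta(3)=1$, and $\theta(m)=m-3$ for $m\ge4$. We claim that
\begin{equation}\label{pot}
w(p)-3t(p)\le\theta(m_p).
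\end{equation}

Every point of $\Sigma(p)$ is infinitely near to a successor of $p$. So if $m_p\le3$, then by \eqref{prox} all points of $\Sigma(p)$ have multiplicity one. It follows that $w(p)=0$ for $m_p\le2$ and $w(p)=k_p$ for $m_p=3$. In both cases \eqref{pot} holds.

Let $m=m_p\ge4$. Then $\binom{m-1}{2}\le3\pi(m)$. Indeed, this is an equality for $m=4$, and for $m\ge5$ it follows from $\pi(m)\ge(m-1)(m-3)/4$. By induction and \eqref{prox},
$$
w(p)-3t(p)\le\sum_{q\in\Sigma(p)}(m_q-1)+\sum_{q\in N(p)}\theta(m_q)=m-\Delta,
$$
where $\Delta=|\Sigma(p)|+\sum_{q\in N(p)}(m_q-\theta(m_q))$. Each point proximate to $p$ contributes at least $1$ to $\Delta$. A successor of multiplicity at least four contributes $3$. A successor of multiplicity two or three contributes $2$, and by \eqref{prox} it is not the only proximate point. Finally, if all successors have multiplicity one, there are $m$ proximate points. So $\Delta\ge3$, and \eqref{pot} follows.

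For $m_0\ge4$ inequality \eqref{pot} gives $\modd(R)\le3t(p_0)-1$. For $m_0=3$ we have $\modd(R)=k-1$ with $k=k_{p_0}$, and $k-1\le3\lfloor k/2\rfloor-1$ when $k\ge2$. In the remaining cases the modality is zero. Theorem~\ref{main} is proved.
\end{proof}

In particular, we recover without any classification that $\pa(R)=0$ if and only if the singularity is simple \cite{GK}, and that $\pa(R)\le1$ implies $\modd(R)\le2$ \cite{Sc}.

\section{Extremal singularities}
\label{s4}

The following result shows that the second inequality of Theorem~\ref{main} is exact for every positive value of $\pa(R)$.

\begin{theorem}\label{sharp}
For $k\ge1$ the singularity $y(y^2-x^{2k+2})(y-x^k)=0$ has $\pa(R)=k$ and $\modd(R)=3k-1$.
\end{theorem}

\begin{proof}
The curve has four branches, $k$ quadruple points, one triple point and no satellite points. So $\modd(R)=3k-1$ by Theorem~\ref{wall}, and $\pa(R)\ge k$ by Theorem~\ref{main}. We have to prove that $\pa(R)\le k$.

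Here $\tR=\OO^4$ with componentwise multiplication, and $y=x^k\gamma$ with $\gamma=(x,-x,0,1)$. Let $H$ be the smooth variety of pairs $(v,w)$, where $v$ is a nonzero vector in $\CC^4/\CC\cdot1$ and $w$ is a nonzero linear function on this space with $w(v)=0$. We write $w=(w_1,\dots,w_4)$ with $\sum w_i=0$. For $N\ge1$ let $H_N$ be the variety of points of $H$ with values in $\OO/(x^N)$. The expressions
$$
P=w(\gamma),\qquad Q=w(v^2)
$$
are well defined on $H_N$; the second one does not depend on the lift of $v$, as $w(1)=w(v)=0$.

\begin{lemma}\label{jets}
For $0\le i,j\le N$ the conditions $x^i\mid P$ and $x^j\mid Q$ define a subset of codimension at least $i+j$ in $H_N$.
\end{lemma}

\begin{proof}
Modulo $x$ the vector $\gamma$ becomes $\bar\gamma=(0,0,0,1)$. Suppose that a nonzero combination $aw(\bar\gamma)+bw(v^2)$ has a critical point $(v,w)\in H$. Lift $v$ to $\CC^4$. There are Lagrange multipliers $\xi,\eta$ such that
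$$
a\bar\gamma_l+bv_l^2=\xi+\eta v_l,\qquad w_l(2bv_l-\eta)=0,\qquad l=1,\dots,4.
$$
If $b=0$, then $\eta=0$ and so $a=0$. Hence $b\ne0$, and changing the lift we may assume that $\eta=0$. At least two of the $w_l$ are nonzero, so $v_l=0$ for some $l\le3$. This gives $\xi=0$ and $bv^2=-a\bar\gamma$. Thus $a\ne0$, and our point lies in the subvariety $\Gamma=\{v\in\CC\bar\gamma\}$ of codimension two.

It follows that each of the functions $P$ and $Q$ is a submersion modulo $x$ on the whole of $H$, and that the pair $(P,Q)$ is a submersion outside $\Gamma$. A submersion induces submersions of jet spaces. So it remains to consider $i,j\ge1$ and the part of $H_N$ lying over $\Gamma$, which has codimension two.

On this part, up to multiplication by a unit, $v=(xs_1,xs_2,0,1)$. Then $w_4=-x(w_1s_1+w_2s_2)$, the coordinate $w_3$ is determined by the others, and $(w_1,w_2)$ is nonzero modulo $x$. We get
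$$
P/x=w_1-w_2-(w_1s_1+w_2s_2),\qquad
Q/x=-(w_1s_1+w_2s_2)+x(w_1s_1^2+w_2s_2^2).
$$
Modulo $x$, this pair of functions of $(s_1,s_2,w_1,w_2)$ is a submersion wherever $(w_1,w_2)\ne0$. Hence our conditions add $(i-1)+(j-1)$ to the codimension.
\end{proof}

Every lattice $M\in X(R)$ contains a unit of $\tR$. So as an $\OO$-module
$$
\tR/M\cong\OO/(x^\alpha)\oplus\OO/(x^\beta)\oplus\OO/(x^\omega),\qquad0\le\alpha\le\beta\le\omega.
$$
Let $Z$ be the set of lattices with given $\alpha,\beta,\omega$ and given orbit dimension $o$. Assume that it is non-empty. Put $\ell=\alpha+\beta+\omega$, $\varepsilon=o-\ell$, and $Z^1=\{M\in Z:1\in M\}$. Consider the pairs $(M,u)$ with $M\in Z$ and $u\in G\cap(M/\cc)$. They form a set of dimension $\dim Z+\dim G-\ell$, and the map $(M,u)\mapsto(u^{-1}M,u)$ identifies this set with $Z^1\times G$. Therefore
\begin{equation}\label{slice}
\dim Z-o=\dim Z^1-\varepsilon.
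\end{equation}

Fix $N>\omega$. The $\OO$-submodules of $\tR$ that contain $1$ and have the above quotient are
$$
M=\OO+\OO x^\alpha v+\OO x^\beta v'+\OO x^\omega v'',
$$
where $v,v',v''$ lift a basis of $\tR/\OO$. They form a homogeneous space of the group $\GL_3(\OO/(x^N))$ of dimension $(\beta-\alpha)+(\omega-\alpha)+(\omega-\beta)=2(\omega-\alpha)$. Let $w$ be the third element of the dual basis, so that $w(M)=x^\omega\OO$. The same group acts transitively on $H_N$. Hence both maps from the variety of bases modulo $x^N$, to submodules $M$ and to pairs $(v,w)$, preserve codimension under taking preimages.

Suppose that $M\in Z^1$. Then $y\in M$, so $x^\omega$ divides $x^kP$. Moreover, $\End M\subseteq M$ and $\dim M/\End M=\varepsilon$. Hence $x^{\varepsilon+\alpha}v\in\End M$, and so $x^{\varepsilon+2\alpha}v^2\in M$. Thus $x^\omega$ divides $x^{\varepsilon+2\alpha}Q$. Apply Lemma~\ref{jets} with $i=\max(0,\omega-k)$ and $j=\max(0,\omega-2\alpha-\varepsilon)$. We obtain
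$$
\dim Z^1\le2(\omega-\alpha)-(\omega-k)-(\omega-2\alpha-\varepsilon)=k+\varepsilon.
$$
By \eqref{slice}, $\dim Z-o\le k$, and the theorem follows.
\end{proof}

\begin{corollary}
For $k\ge1$ the maximal modality of a plane curve singularity with at most $k$-parameter families of ideals equals $3k-1$.
\end{corollary}

\section{Modules of higher rank}
\label{s5}

The constructions of Section~\ref{s2} give estimates that are uniform in the rank.

\begin{theorem}\label{rank}
For every reduced plane curve singularity and every $r\ge1$ one has
$$
\sum_{p:\ m_p>8}\Bigl(\frac{m_p^2}{2}-\sqrt2\,m_p^{3/2}\Bigr)
\ \le\ \frac{\pa_r(R)}{r^2}\ \le
\sum_{p:\ m_p\ge2}\Bigl(\frac{m_p^2+m_p}{2}-\frac{2\sqrt2}{3}\,m_p^{3/2}\Bigr).
$$
Moreover, $\pa_r(R)\le6r^2\modd(R)$.
\end{theorem}

\begin{proof}
For the upper bound we use Corollary~\ref{upper}. Write $\rho_i=ru_i$, so that $\sum u_i=m$ and
$$
D(\rho)-rL(\rho)=r^2\Bigl(\frac{m^2}{2}-\sum_i\bigl(\tfrac12u_i^2+iu_i\bigr)\Bigr).
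$$
Put $\tau=\sqrt{2m}-\frac12$ and $\xi_+=\max(\xi,0)$. For $u\ge0$ we have $\frac12u^2+iu\ge\tau u-\frac12(\tau-i)_+^2$. By convexity,
$$
\sum_{i\ge0}(\tau-i)_+^2\le\int_{-1/2}^\infty(\tau-s)_+^2\,ds=\frac{(2m)^{3/2}}{3}.
$$
Hence
$$
\sum_i\bigl(\tfrac12u_i^2+iu_i\bigr)\ge\tau m-\frac{(2m)^{3/2}}{6}=\frac{2\sqrt2}{3}\,m^{3/2}-\frac m2,
$$
which gives the upper bound.

For the lower bound, take the orbit of the free lattice $R_p^r$ at every point with $m_p\le8$. At a point of multiplicity $m>8$ apply Proposition~\ref{lift} to the product of the sets constructed at its successors, with $h=r\eta$ and $\eta=\lceil\sqrt{2m}\,\rceil$. This is possible, since $\eta\le m$ and $\eta$ does not decrease with $m$. We have $c\le(m-1)/\eta$ and $D(\rho)\ge(n^2-hn)/2$. So $d$ increases by at least
$$
r^2\Bigl(\frac{m^2}{2}-m\Bigl(\frac\eta2+\frac{m-1}{\eta}\Bigr)\Bigr).
$$
It remains to note that
$$
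\frac\eta2+\frac{m-1}{\eta}=\sqrt{2m}+\frac{(\eta-\sqrt{2m})^2-2}{2\eta}\le\sqrt{2m}.
$$

Let us prove the last assertion. Simple singularities, and in particular double points, have $\pa_r=0$ for all $r$ \cite{GK}. Assume that $R$ is not simple. At a point of multiplicity $m$ we have $M_{m-1}=M'$, so a type has at most $m$ nonzero entries and $D(\rho)\le r^2\binom m2$. Also $o(M)\ge o(M')$ by \eqref{chain}. Proposition~\ref{tower} now yields
$$
\pa_r(R)\le r^2\sum_{p:\ m_p\ge3}\binom{m_p}{2}.
$$
One has $\binom m2\le3\binom{m-1}{2}$ for $m\ge3$ and $\binom m2\le6\binom{m-2}{2}$ for $m\ge4$. So for $m_0\ge4$ the assertion follows from \eqref{modlow}. If $m_0=3$, there are $k\ge2$ triple points, and the sum equals $3k\le6(k-1)=6\modd(R)$.
\end{proof}

The first inequality of Theorem~\ref{main} is an equality in modality zero and one. The next statement shows that it is also asymptotically exact.

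\begin{corollary}
For the singularities $x^a+y^b=0$ with $a\le b$ one has
$$
\pa_r(R)=\bigl(1+O(a^{-1/2})\bigr)\,r^2\modd(R)\quad\text{as }a\to\infty,
$$
uniformly in $b$ and $r$.
\end{corollary}

\begin{proof}
The multiplicities are given by the Euclidean algorithm for $a$ and $b$. They do not exceed $a$, and those greater than one have sum at most $a+b$. Further, $\delta=\sum_p\binom{m_p}{2}$ is at least half of the Milnor number $(a-1)(b-1)$. By \eqref{mod} we have $\modd(R)=\delta+O(b)$, and Theorem~\ref{rank} gives $\pa_r(R)/r^2=\delta+O(b\sqrt a)$.
\end{proof}

\section{Concluding remarks}

The upper bounds extend to curves that are not plane. If $S$ is an overring of $R$, then $X_r(S)$ is an invariant closed subset of $X_r(R)$. Hence $\pa(S)\le\modd(R)$ for any reduced curve singularity $S$ and any plane singularity $R$ of which $S$ is an overring, for example a general plane projection of $S$.

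Our estimates depend only on the topological type of the curve, and they do not determine $\pa(R)$ exactly. For instance, in modality two they allow the values $1$ and $2$, while the true value is $1$ by \cite{Sc}, \cite{DG3}. We do not know whether $\pa(R)$ is a topological invariant in general.

Finally, for an ordinary point of multiplicity $m$, Theorem~\ref{rank} shows that the ratio
$$
\frac{\binom m2-\pa(R)}{m^{3/2}}
$$
lies asymptotically between $2\sqrt2/3$ and $\sqrt2$. It would be interesting to decide whether this ratio has a limit.

\end{document}
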